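\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
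\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\title{Relative monodromy of ramified and unramified sections\\ on abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
Dolce and Tropeano proved that a ramified section $\sigma$ of a complex abelian scheme has non-trivial relative monodromy group $M^{\rel}_\sigma$, assuming maximal variation in moduli and no fixed part. We remove both assumptions, and we bound the rank of $M^{\rel}_\sigma$ from below in terms of an abelian subscheme that measures the ramification of $\sigma$. We then show that ``ramified'' cannot be weakened to ``non-torsion'', even for Hodge generic families. For every $g\ge2$ we construct an abelian scheme of relative dimension $g$ over $\bP^1\setminus\{0,1,\infty\}$, of Mordell--Weil rank at least $g$, whose monodromy representation is injective with Zariski dense image in $\Sp_{2g}$. All its sections have trivial relative monodromy. No such family exists for $g=1$.
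\end{abstract}

\section{Introduction}

\paragraph{Notation and background.}
Let $\cA\to S$ be an abelian scheme of relative dimension $g$ over a smooth irreducible quasi-projective complex variety. Sections are algebraic and fundamental groups are topological. Fix a point $s\in S(\bC)$, put $\Lambda=H_1(\cA_s,\bZ)$ and $V=\Lambda\otimes\bQ$, and let
\[
\rho\colon\pi_1(S,s)\to\GL(\Lambda)
\]
be the monodromy representation of the periods. Its image is $\Mon(\cA)$. When a logarithm of a section $\sigma$ is continued along a loop $\gamma$, it changes by a period $c_\sigma(\gamma)\in\Lambda$. The map $c_\sigma$ is a cocycle, and the image of $(c_\sigma,\rho)$ is the monodromy group $M_\sigma\subseteq\Lambda\rtimes\GL(\Lambda)$ of the section. The translations in $M_\sigma$ form the \emph{relative monodromy group}
\[
M_\sigma^{\rel}=c_\sigma(\ker\rho)\subseteq\Lambda ,
\]
which is stable under $\Mon(\cA)$.

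Let $\cA_\sigma$ be the smallest abelian subscheme containing $m\sigma$ for some $m\ge1$, and let $g'$ be its relative dimension. The rank of $M^{\rel}_\sigma$ is at most $2g'$. Corvaja and Zannier \cite{CZ} proved equality for non-isotrivial elliptic schemes over a curve, and Tropeano \cite{Tro} studied products of two elliptic schemes. Equality for all abelian schemes without fixed part is Conjecture 1.4 of Dolce and Tropeano \cite{DT}. Andr\'e \cite[Theorem 1.2.1]{And25} proved it when $g'=g$ and $\Mon(\cA)$ is a lattice in its Zariski closure, and he left the non-lattice case open.

The results of \cite{DT} concern ramified sections. Whenever we speak of ramification we assume, as is done there, that $\cA$ has a principal polarization and a structure of level $\ell\ge3$. This gives a modular map $p\colon S\to\bA_g$. Let $T\subseteq\bA_g$ be a locally closed subvariety in which $p(S)$ is dense, for example the closure of $p(S)$, and let $T^\nu$ be its normalization. Let $S^{\ur}$ be the normalization of $T^\nu$ in the largest finite extension of $\bC(T)$ inside $\bC(S)$ that is unramified over $T^\nu$. There is a dominant morphism $q\colon S\to S^{\ur}$, and $\cA=q^*\cA'$, where $\cA'\to S^{\ur}$ comes from the universal family. A section of $\cA$ is \emph{unramified} if it is the pull-back of a section of $\cA'$, and \emph{ramified} otherwise.

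Suppose that $\cA$ has no fixed part, that $p$ is generically finite, and that $\sigma$ is still ramified after restriction to the open set where $p$ is finite and flat. Under these hypotheses $M^{\rel}_\sigma\neq0$ by \cite[Theorem 1.2]{DT}. If moreover $\Mon(\cA)$ acts irreducibly, then $M^{\rel}_\sigma\cong\bZ^{2g}$ by \cite[Corollary 1.3]{DT}. Dolce and Tropeano ask whether the hypothesis on $p$ can be removed, and whether their theorem holds for every non-torsion section.

\paragraph{Main results of this paper.}
We answer the first question positively. We answer the second one negatively in every dimension $g\geq 2$, already for families whose algebraic monodromy group is as large as possible. The positive result is stated in terms of the following subscheme.

\begin{defn}\label{def:R}
Let $J_\sigma$ be the set of $f\in\End(\cA)$ such that $f\circ\sigma$ is unramified. The \emph{ramification subscheme} $\cR_\sigma\subseteq\cA$ is the identity component of $\bigcap_{f\in J_\sigma}\ker f$.
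\end{defn}

Informally, $\cR_\sigma$ is what has to be factored out for $\sigma$ to descend to $S^{\ur}$. Poincar\'e reducibility shows that $\cR_\sigma\subseteq\cA_\sigma$.

\begin{thm}\label{thm:A}
Let $\sigma$ be a section of $\cA\to S$. No assumption is made on the fixed part or on the modular map.
\begin{itemize}
\item[(i)] We have $H_1(\cR_{\sigma,s},\bQ)\subseteq M_\sigma^{\rel}\otimes\bQ$. Thus $M_\sigma^{\rel}$ has rank at least $2\dim\cR_{\sigma,s}$.
\item[(ii)] The section $\sigma$ is ramified if and only if $\cR_\sigma\neq0$. Thus every ramified section has $M^{\rel}_\sigma\ne0$.
\item[(iii)] The inclusion in (i) is an equality if the monodromy representation of $\cA'\to S^{\ur}$ is injective.
\end{itemize}
\end{thm}

We call an abelian scheme simple if it has no non-zero proper abelian subscheme. Irreducible monodromy implies simplicity, so the next statement contains \cite[Corollary 1.3]{DT}.

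\begin{cor}\label{cor:A}
If $\cR_\sigma=\cA_\sigma$, then $M^{\rel}_\sigma\cong\bZ^{2g'}$. In particular $M^{\rel}_\sigma\cong\bZ^{2g}$ for every ramified section of a simple abelian scheme.
\end{cor}

One might hope to extend this to all non-torsion sections of simple abelian schemes, or at least of those whose monodromy is Zariski dense in the symplectic group. Our second theorem, which takes up most of the paper, rules this out.

\begin{thm}\label{thm:B}
For every $g\ge2$ there is an abelian scheme $\cA$ of relative dimension $g$ over $Y=\bP^1\setminus\{0,1,\infty\}$ with the following properties.
\begin{itemize}
\item[(i)] The group $\Mon(\cA)$ is Zariski dense in $\Sp_{2g}$. In particular $\cA$ has no fixed part, and its geometric generic fibre is simple, with endomorphism ring $\bZ$.
\item[(ii)] The group of sections of $\cA\to Y$ has rank at least $g$.
\item[(iii)] The representation $\rho$ is injective. Hence $M^{\rel}_\sigma=0$ for every section $\sigma$, over $Y$ and over every connected finite \'etale cover of $Y$.
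\end{itemize}
For $g\ge3$ one can take for $\cA$ the Jacobian of a family of hyperelliptic curves.
\end{thm}

The range $g\ge2$ is optimal by \cite{CZ}. Properties (i)--(iii) are preserved by isogenies and by finite \'etale base changes, so we may add a principal polarization and a level structure. The resulting abelian schemes satisfy every hypothesis that \cite[Theorem 1.2 and Corollary 1.3]{DT} place on $\cA$. For their non-torsion sections \cite[Conjecture 1.4]{DT} predicts rank $2g$, while the actual rank is $0$. Likewise, the lattice hypothesis in Andr\'e's theorem cannot be replaced by Zariski density in $\Sp_{2g}$.

\paragraph{Applications.}
Together, the two theorems determine the rank of $M^{\rel}_\sigma$ for every section of these families, after any dominant base change. They also show that a Zariski dense subgroup of $\mathbb G_a^{2g}\rtimes\Sp_{2g}$ without translations can be the monodromy group of a section. For $g=1$, Corvaja and Zannier gave an abstract group of this kind, and their theorem excludes that it comes from a section. See Section \ref{sec:appl}.

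\paragraph{Further developments.}
The families of Theorem \ref{thm:B} depend on one modulus. We do not know whether a Hodge generic family with at least two moduli can have a non-torsion section with trivial relative monodromy.

\paragraph{Strategy of the proofs.}
For Theorem \ref{thm:A} we compare a section with the pull-back of its trace, as in \cite{CZ,DT}. A Hodge-theoretic proof of non-triviality over a curve is sketched in \cite[\S3.2]{And25}. The difficulty in bounding the rank is that $M^{\rel}_\sigma\otimes\bQ$ is not known to be a Hodge substructure of $V$. We get around this with the Hodge structure on the endomorphism algebra of the local system, a tool which Andr\'e uses in the lattice case \cite[\S4.2]{And25}. The same tool handles the positive-dimensional fibres of $p$.

The families of Theorem \ref{thm:B} are middle convolutions, in the sense of Katz \cite{Katz}, of local systems with finite monodromy. These come from the root systems $A_{2g}$ for $g\geq 3$ and $G_2\times G_2$ for $g=2$. The monodromy matrices are computed as in Dettweiler and Reiter \cite{DR}. For our choice of local systems their powers are given by Chebyshev polynomials in two symmetric matrices, and this leads to a ping-pong on cones. Ping-pong on cones was used by Brav and Thomas \cite{BT} for hypergeometric groups of weight three in $\Sp_4(\bZ)$. The sections come from points at infinity.

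\section{Generalities on abelian schemes}

\subsection{Cohomology classes of sections}

Put $\Gamma=\Mon(\cA)$ and $D=\End_\Gamma(V)$. We use the following results of Deligne \cite[4.1.2, 4.1.3.2, 4.2.6, 4.4.3]{Del71}.
\begin{itemize}
\item The $\Gamma$-module $V$ is semisimple, so $D$ is a semisimple algebra.
\item The algebra $D$ has a Hodge structure of weight $0$ such that $D\otimes H_1(\cA_t,\bQ)\to H_1(\cA_t,\bQ)$ is a morphism of Hodge structures for every $t\in S(\bC)$.
\item Over a smooth connected base, homomorphisms of abelian schemes correspond to those morphisms between the local systems of periods which respect the Hodge structures at one point.
\end{itemize}
By a \emph{Hodge ideal} we mean a left ideal of $D$ which is a Hodge substructure. For a section $\tau$, let $[\tau]\in H^1(\pi_1(S),V)$ be the class of $c_\tau$.

\begin{lem}\label{lem:hodge}
Let $\tau$ be a section of $\cA\to S$.
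\begin{itemize}
\item[(i)] The set $I(\tau)=\{f\in D: f_*[\tau]=0\}$ is a Hodge ideal.
\item[(ii)] If $[\tau]=0$, then some positive multiple of $\tau$ is the image of a constant section under a homomorphism $A_0\times S\to\cA$, where $A_0$ is a complex abelian variety.
\end{itemize}
\end{lem}

\begin{proof}
(i) Clearly $I(\tau)$ is a left ideal. The $1$-motive $[\bZ\to\cA]$ defined by $\tau$ gives an admissible variation of mixed Hodge structures \cite{And92}. Its fibre at $s$ is an extension $0\to V\to E\to\bQ\to0$ of $\pi_1(S)$-modules with class $[\tau]$. Hence $I(\tau)$ is the image of the restriction map $\Hom_{\pi_1(S)}(E,V)\to D$. By the theorem of the fixed part \cite{SZ,And92}, the monodromy invariants of an admissible variation form a mixed Hodge substructure of each fibre. So the restriction map is a morphism of mixed Hodge structures, and its image is a Hodge substructure.

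(ii) For some $m\ge1$ the cocycle $c_{m\tau}$ is the coboundary of an element of $\Lambda$, so $m\tau$ has a global logarithm $l$. For every $n\geq 1$, the map $\exp(l/n)$ is a section of the finite \'etale cover $[n]^{-1}(m\tau)$ of $S$, and is therefore algebraic. Thus $m\tau$ is infinitely divisible. By the Lang--N\'eron theorem \cite{LN}, the group of sections modulo the complex points of the $\bC(S)/\bC$-trace is finitely generated. The image of $m\tau$ in this quotient is therefore zero.
\end{proof}

\subsection{Ramification and descent}

A dominant morphism of normal irreducible varieties induces a map of fundamental groups whose image has finite index, and this map is surjective for an open immersion \cite[Proposition 2.10]{Kol}. Recall also that a rational section of an abelian scheme over a smooth variety is everywhere defined \cite[\S8.4, Corollary 6]{BLR}.

\begin{lem}\label{lem:descent}
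\begin{itemize}
\item[(i)] The map $q_*\colon\pi_1(S)\to\pi_1(S^{\ur})$ is surjective.
\item[(ii)] Endomorphisms of $\cA$, and homomorphisms $A_0\times S\to\cA$, descend to $S^{\ur}$. In particular $J_\sigma$ is a left ideal of $\End(\cA)$.
\item[(iii)] If $m\sigma$ is unramified for some $m\ge1$, then $\sigma$ is unramified.
\end{itemize}
\end{lem}

\begin{proof}
(i) The image of $q_*$ defines a connected finite \'etale cover of $S^{\ur}$ through which $q$ factors. This cover is trivial, by the maximality of $S^{\ur}$.

(ii) By (i), the monodromy group of $\cA'$ over the smooth locus of $S^{\ur}$ is $\Gamma$. By Deligne's results the homomorphisms descend to this locus. They extend to $S^{\ur}$, because over a normal base a homomorphism of abelian schemes extends from any dense open set \cite[I, Proposition 2.7]{FC}.

(iii) This is \cite[Corollary 2.3]{DT}. Indeed, if $m\sigma=q^*\sigma'$, then $\sigma$ lifts $q$ to a component of the finite \'etale cover $[m]^{-1}(\sigma')$ of $S^{\ur}$, and this component has degree one by (i).
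\end{proof}

\section{Monodromy groups}\label{sec:mon}

In this section $g\ge2$ is fixed. We construct the abelian scheme of Theorem \ref{thm:B} and determine its monodromy group.

\subsection{A family attached to a root system}

Rows and columns are indexed by $0,\dots,g-1$. Define a $g\times g$ matrix $B$ as follows.
\begin{itemize}
\item If $g=2$, then $B=\left(\begin{smallmatrix}0&1\\3&0\end{smallmatrix}\right)$.
\item If $g\ge3$, then $B_{00}=1$, $B_{ij}=1$ when $|i-j|=1$, and the other entries are $0$.
\end{itemize}
The matrix $\left(\begin{smallmatrix}2&-B\\-B&2\end{smallmatrix}\right)$ is a Cartan matrix, of type $G_2\times G_2$ in the first case and $A_{2g}$ in the second. In particular $2+B$ is invertible. Let $E_0=\diag(1,0,\dots,0)$ and $E_1=1-E_0$. On $U=\bQ^g\oplus\bQ^g$ define the involutions
\[
r_i(u,v)=\bigl(u-E_i(2u-Bv),\,v\bigr)\quad(i=0,1),\qquad \iota(u,v)=(v,u),
\]
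and put
\[
a=r_0\,\iota,\qquad b=\iota\, r_1,\qquad\text{so that}\qquad ab(u,v)=(Bv-u,\,v).
\]
Each $r_i$ is a product of commuting simple reflections, and $\iota$ is a diagram automorphism. Therefore the group $G=\langle a,b,-1\rangle$ is finite. It preserves $U_\bZ=\bZ^{2g}$.

Consider the surface $X=\{(x,t)\in Y\times Y:x\ne t\}$ with base point $(-3i,1/2)$. The fundamental group $\Phi$ of the fibre $t=1/2$ is free on standard loops $\gamma_0,\delta,\gamma_1$ around $x=0,1/2,1$, chosen so that $\gamma_0\delta\gamma_1$ is a loop around $\infty$. Pull back by $x\colon X\to Y$ the homomorphism $\pi_1(Y)\to G$ given by $\gamma_0\mapsto-a$, $\gamma_1\mapsto-b$, and multiply it by the sign character of $\sqrt{x-t}$. We obtain a homomorphism $\pi_1(X)\to G$ whose restriction to $\Phi$ is the surjection
\begin{equation}\label{eq:Phi}
\gamma_0\mapsto-a,\qquad\delta\mapsto-1,\qquad\gamma_1\mapsto-b .
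\end{equation}
Let $\cC^\circ\to X$ be the corresponding $G$-cover, and let $\cC$ be the normalization of $\bP^1\times Y$ in it. The branch locus consists of the four disjoint sections $x=0,1,\infty,t$. So $t\colon\cC\to Y$ is a smooth projective family of connected curves with an action of $G$. Let $\cJ\to Y$ be its Jacobian.

\begin{defn}\label{def:A}
The abelian scheme $\cA\to Y$ is the identity component of $\Hom_G(U_\bZ,\cJ)$.
\end{defn}

\subsection{Monodromy of the periods}

Put $\Sigma_i=2-E_i(2-B)$ for $i=0,1$. Note that $\Sigma_0+\Sigma_1=2+B$ is invertible.

\begin{prop}\label{prop:matrices}
The relative dimension of $\cA$ is $g$. There are coordinates $(z,z')\in\bQ^g\oplus\bQ^g$ on $V$ in which suitably oriented loops around $t=0$ and $t=1$, generating $\pi_1(Y)$ freely, act by
\begin{equation}\label{eq:M}
M_0(z,z')=(z',\ \Sigma_0z'-z),\qquad M_1(z,z')=(\Sigma_1z+z',\ -z).
\end{equation}
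\end{prop}

\begin{proof}
Take $t=1/2$. By Poincar\'e duality $V=\Hom_G(U,H^1(\cC_t,\bQ))$. Since $U$ is self-dual, $V$ is the subspace of
\[
H:=\Hom_G\bigl(U,H^1(\cC^\circ_t,\bQ)\bigr)=H^1(\Phi,U)
\]
formed by the classes that vanish on the cyclic groups generated by $\gamma_0$, $\delta$, $\gamma_1$ and $\gamma_0\delta\gamma_1$. Here $\Phi$ acts through \eqref{eq:Phi}.

Since $\delta$ acts as $-1$, every class in $H$ contains exactly one cocycle $\psi$ with $\psi(\delta)=0$. We identify $H$ with $U\oplus U$ by means of
\[
\xi=\psi(\gamma_0\delta)=\psi(\gamma_0),\qquad\eta=\psi(\delta\gamma_1)=-\psi(\gamma_1).
\]
The cover is trivial along $x=-3i$, $|t|<2$. So the monodromy on $H$ is induced by Artin's action of pure braids on $\Phi$. The loop of $t$ around $0$ conjugates $\gamma_0$ and $\delta$ by $\gamma_0\delta$ and fixes $\gamma_1$. After this substitution the value of $\psi$ on $\delta$ is $2\xi$, and we renormalize by subtracting the coboundary $\gamma\mapsto(1-\gamma)\xi$. The loop around $1$ conjugates $\delta$ and $\gamma_1$ by $\delta\gamma_1$ and fixes $\gamma_0$, and here we subtract $\gamma\mapsto(1-\gamma)\eta$. This gives
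\begin{equation}\label{eq:MH}
M_0(\xi,\eta)=\bigl(a\xi,\ \eta+(1+b)\xi\bigr),\qquad M_1(\xi,\eta)=\bigl(\xi-(1+a)\eta,\ b\eta\bigr).
\end{equation}
The subspace $V$ is defined by
\begin{equation}\label{eq:par}
\xi\in(1+a)U,\qquad\eta\in(1+b)U,\qquad\xi-a\eta\in(1+ab)U .
\end{equation}

We have $(1+a)U=(\iota+r_0)U$ and $(1+b)U=(\iota+r_1)U$. Using the invertibility of $2+B$ we find
\begin{equation}\label{eq:images}
(1+a)U=\{E_1u=E_1v\},\quad(1+b)U=\{E_0u=E_0v\},\quad(1+ab)U=\{2u=Bv\}.
\end{equation}
Write $\xi=(u,v)$ and $\eta=(u',v')$, and put
\[
z=v-u',\qquad z'=-v-u'.
\]
Then $\xi-a\eta=\bigl(u-v'+E_0(2v'-Bu'),\,z\bigr)$. Separating the $E_0$- and $E_1$-components, we see that \eqref{eq:par} is equivalent to
\[
2u=2v+E_0(2-B)z',\qquad 2v'=2u'+E_1(2-B)z .
\]
Hence $(v,u')$, or equivalently $(z,z')$, are free coordinates on $V$, and $\dim V=2g$.

By \eqref{eq:MH}, $M_0$ replaces $(v,u')$ by $(u,\,u+v+u')$. So it replaces $(z,z')$ by $(z',\,z'-2u)$. Similarly $M_1$ replaces $(v,u')$ by $(v-u'-v',\,v')$, and $(z,z')$ by $(z-2v',\,-z)$. Since $2v=z-z'$ and $2u'=-z-z'$, we have $z'-2u=\Sigma_0z'-z$ and $z-2v'=\Sigma_1z+z'$.
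\end{proof}

For the rest of Section \ref{sec:mon} we make a real change of coordinates, the same for $z$ and $z'$, after which $\Sigma_0$ and $\Sigma_1$ are symmetric.

If $g=2$, then $\Sigma_0-1$ and $\Sigma_1-1$ are the two simple reflections of $G_2$. Their mirrors meet at an angle $\pi/6$, so in a suitable basis
\begin{equation}\label{eq:g2}
\Sigma_0=\frac12\begin{pmatrix}3&\sqrt3\\ \sqrt3&1\end{pmatrix},\qquad
\Sigma_1=\frac12\begin{pmatrix}1&\sqrt3\\ \sqrt3&3\end{pmatrix}.
\end{equation}

If $g\ge3$, then $2-B$ is the Gram matrix of $\epsilon_0,\ \epsilon_1-\epsilon_0,\ \dots,\ \epsilon_{g-1}-\epsilon_{g-2}$, where $(\epsilon_j)$ is an orthonormal basis. Identify these vectors with the old basis, and take coordinates $z_0,\dots,z_{g-1}$ with respect to $(\epsilon_j)$. Define $z_j$ for all $j\in\bZ$ by the rules
\begin{equation}\label{eq:unfold}
z_{-1-j}=z_j=z_{j+2g}.
\end{equation}
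In particular $z_{-1}=z_0$ and $z_g=z_{g-1}$. Then
\begin{equation}\label{eq:g3}
\Sigma_0=\diag(1,2,\dots,2),\qquad(\Sigma_1z)_j=z_{j-1}+z_{j+1}.
\end{equation}

In both cases the eigenvalues of $\Sigma_1$ are $2\cos(\pi j/g)$ for $0\le j<g$. Moreover $2-\Sigma_0$ has rank one, and its image is spanned by a cyclic vector for $\Sigma_1$.

\subsection{The Zariski closure}

\begin{prop}\label{prop:dense}
The group $\Gamma=\langle M_0,M_1\rangle$ is Zariski dense in $\Sp_{2g}$.
\end{prop}

\begin{proof}
We work over $\bC$. Since the $\Sigma_i$ are symmetric, $\Gamma$ preserves the symplectic form
\[
\omega\bigl((z,z'),(w,w')\bigr)=z\cdot w'-z'\cdot w .
\]

We first prove irreducibility. Let $V'\ne0$ be a $\Gamma$-stable subspace and put $F=\{z:(z,0)\in V'\}$. We have
\[
(M_1M_0+1)(z,z')=\bigl((\Sigma_0+\Sigma_1)z',\,0\bigr),\quad M_0(z,0)=(0,-z),\quad M_0^2(z,0)=(-z,-\Sigma_0z).
\]
The first two formulas show that $F$ is non-zero and stable under the invertible map $\Sigma_0+\Sigma_1$. The first and third then show that $F$ is stable under $\Sigma_0$, and hence under $\Sigma_1$. Let $n$ span the image of $2-\Sigma_0$. As $n$ is cyclic for the symmetric matrix $\Sigma_1$, the space $F$ is not orthogonal to $n$. So $n\in F$, and $F=\bC^g$. Therefore $V'$ is the whole space. In particular $\omega$ is proportional to the form given by any polarization.

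Let $e$ be a real eigenvector of $\Sigma_1$ with eigenvalue $2$, and put $d=(-e,e)$. On $\bC e\oplus\bC e$ the map $M_1$ is unipotent and non-trivial, and it fixes $d$. Its other eigenvalues are the distinct numbers $\exp(\pm\pi ij/g)$ with $0<j<g$. Hence $M_1^{2g}$ is a transvection along $d$. The Lie algebra of the Zariski closure of $\Gamma$ therefore contains the Lie algebra $\mathfrak l$ generated by the maps $\omega(\,\cdot\,,d')d'$ with $d'\in\Gamma d$.

Join two elements of $\Gamma d$ by an edge when they are not orthogonal for $\omega$. We have $M_1d=d$ and $\omega(d,M_0d)=-e\cdot(\Sigma_0+2)e\neq0$. So the component of $d$ is stable under $M_0$ and $M_1$, and the graph is connected. By irreducibility $\Gamma d$ spans the whole space. It follows that a non-zero $\mathfrak l$-stable subspace contains one element of $\Gamma d$, and then all of them. By \cite[Lemme 5.11]{Del74}, a Lie subalgebra of $\mathfrak{sp}_{2g}$ that acts irreducibly and is generated by maps of the form $\omega(\,\cdot\,,d')d'$ is all of $\mathfrak{sp}_{2g}$.
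\end{proof}

\subsection{A ping-pong argument}

Define polynomials $P_n$ by $P_{-1}=0$, $P_0=1$ and $P_{n+1}(x)=xP_n(x)-P_{n-1}(x)$. Put
\[
L_i(z,z')=(z',\,\Sigma_iz'-z),\qquad\varepsilon(z,z')=(-z,z').
\]
Then $M_0=L_0$ and $M_1^{-1}=\varepsilon L_1\varepsilon$. For $k\ge1$, induction gives
\begin{equation}\label{eq:yk}
L_i^k\varepsilon(z,z')=\bigl(y^{(k)},y^{(k+1)}\bigr),\qquad\text{where}\quad y^{(k)}=P_{k-2}(\Sigma_i)z+P_{k-1}(\Sigma_i)z'.
\end{equation}

\begin{lem}\label{lem:table}
There are non-empty sets $\cX_0,\cX_1\subseteq\bR^g\times\bR^g$, stable under the exchange of the two factors, such that:
\begin{itemize}
\item[(i)] if $(z,z')\in\cX_i$, then $z$ and $z'$ each have a positive sum of coordinates;
\item[(ii)] $L_i^k\varepsilon\,\cX_i\subseteq\cX_{1-i}$ for $i=0,1$ and all $k\ge1$.
\end{itemize}
\end{lem}

\begin{proof}[Proof for $g=2$]
Let $\cX_0=\cX_1$ be the set where all four coordinates are positive. By \eqref{eq:g2}, $\Pi=\Sigma_i/2$ is a projector with positive entries, and its diagonal entries are at least $1/4$. For $n\ge0$ we have
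\[
P_n(\Sigma_i)=\bigl(n+1-P_n(0)\bigr)\Pi+P_n(0).
\]
Here $P_n(0)\in\{0,\pm1\}$, and $P_n(0)=-1$ forces $n\ge2$. So $P_n(\Sigma_i)$ has non-negative entries and no zero row. Now (ii) follows from \eqref{eq:yk}.
\end{proof}

\begin{proof}[Proof for $g\ge3$]
We use \eqref{eq:unfold} and \eqref{eq:g3}. Note that for $g=3$ this means $z_3=z_2$, $z_4=z_1$ and $z_5=z_0$. Call an index \emph{singular} if it is congruent to $0$ or $-1$ modulo $2g$, and \emph{regular} otherwise. The indices $1,2,3,4$ are regular. For $c\in\bR$ write $c^-=\max(-c,0)$.

Call a vector $z\ne0$ \emph{admissible} if $z_j\ge0$ for all regular $j$ and
\begin{align}
-\tfrac12z_1&\le z_0\le z_1+z_2,\tag{A1}\\
-\tfrac12(z_2+z_3)&\le z_0\le2(z_2+z_3).\tag{A2}
\end{align}
An admissible vector has a non-zero regular coordinate, and $z_0+\dots+z_{g-1}>0$.

Let $\cX_0$ be the set of pairs of admissible vectors such that both $(z,z')$ and $(z',z)$ satisfy
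\begin{gather}
z_0\le z_1+z_1',\tag{B1}\\
z_0<0\ \Longrightarrow\ \bigl(z_0'\ge0,\quad z_0+z_0'+z_1'\ge0,\quad z_0+z_2'\ge0\bigr).\tag{B2}
\end{gather}
Let $\cX_1$ be the set of pairs of admissible vectors such that both $(z,z')$ and $(z',z)$ satisfy
\begin{gather}
z_0\le z_1+z_2',\tag{C1}\\
z_0^-+(z_0')^-\le z_1,\tag{C2}\\
z_0+z_2'+z_3\ge0.\tag{C3}
\end{gather}
Both sets contain the pair with all coordinates equal to $1$, and (i) holds. In the proof of (ii) we write $(w,w')=(y^{(k)},y^{(k+1)})$.

\medskip\noindent\textbf{The case $i=0$.}
Let $(z,z')\in\cX_0$ and put $m_j=z_j+z_j'$. For regular $j$ we have
\begin{equation}\label{eq:bulk}
y^{(k)}_j=(k-1)z_j+kz_j'\ \ge\ (k-1)m_j ,
\end{equation}
and in particular $y^{(k)}\neq0$. The sequence $y_0^{(1)},y_0^{(2)},\dots$ has period $6$ and begins with
\[
z_0',\quad z_0+z_0',\quad z_0,\quad-z_0',\quad-z_0-z_0',\quad-z_0 .
\]
By (A1) and (B1) we have $|z_0|\le m_1$ and $|z_0'|\le m_1$.

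\emph{Admissibility of $y^{(k)}$.} For $n\geq 0$ we have $P_n(\Sigma_0)=(n+1)\diag(t_n,1,\dots,1)$, where $-\frac14\le t_n\le1$, and $t_n\ge0$ for $n\le2$. Multiplying the coordinate of index $0$ of an admissible vector by $t_n$ preserves (A2) and the upper bound in (A1). If $t_n\ge0$, it also preserves the lower bound in (A1). So only this lower bound for $k\ge4$ remains to be checked. For $k=4$ we have $|y^{(k)}_0|\le m_1$ and $y_1^{(k)}\ge3m_1$. For $k\ge5$ we have $|y^{(k)}_0|\le2m_1$ and $y_1^{(k)}\ge4m_1$.

\emph{Conditions} (C1)--(C3) \emph{for $k=1$.} Here $w=z'$ and $w_0'=z_0+z_0'$, while $w_j'=z_j+2z_j'$ for regular $j$. By (A1) and (B1),
\[
w_0\le z_1'+z_2'\le w_1+w_2',\qquad w_0'\le(z_1+z_1')+(z_1'+z_2')=w_1'+w_2 .
\]
This is (C1) in both orders. Conditions (C2) and (C3) are clear if $z_0,z_0'\ge0$. If $z_0'<0$, then $z_0\ge0$ by (B2), so $w_0,w_0'\ge z_0'$. Since $w_j,w_j'\ge z_j'$ for regular $j$, both conditions follow from the lower bounds in (A1) and (A2) for $z'$. If $z_0<0$, then (B2) gives $w_0\ge0$, $w_0'\ge-z_1'$ and $w_0'\ge-z_2'$, and again both conditions follow.

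\emph{Conditions} (C1)--(C3) \emph{for $k\ge2$.} By \eqref{eq:bulk} it is enough to prove that
\begin{gather*}
|w_0|,|w_0'|\le m_1+m_2,\qquad w_0^-+(w_0')^-\le(k-1)m_1,\\
w_0^-,(w_0')^-\le(k-1)(m_2+m_3).
\end{gather*}
Both $|w_0|$ and $|w_0'|$ are at most $|z_0|+|z_0'|$. By (A1) and (A2) this sum is at most $m_1+m_2$ and at most $2(m_2+m_3)$. This gives the first inequality, and the third one for $k\ge3$. The sum $|w_0|+|w_0'|$ is at most $2m_1$ for $k=3$ and at most $3m_1$ for every $k$. This gives the second inequality for $k\ge3$. Finally, for $k=2$ we have
\[
w_0^-,\ (w_0')^-\ \le\ z_0^-+(z_0')^-\ \le\ \tfrac12\min(m_1,\,m_2+m_3).
\]
Thus $(w,w')\in\cX_1$ for all $k\ge1$.

\medskip\noindent\textbf{The case $i=1$.}
Let $(z,z')\in\cX_1$. For $n\ge0$,
\begin{equation}\label{eq:comb}
\bigl(P_n(\Sigma_1)z\bigr)_j=z_{j-n}+z_{j-n+2}+\dots+z_{j+n}.
\end{equation}
The map $P_n(\Sigma_1)$ multiplies the sum of the coordinates by $n+1$, so $y^{(k)}\ne0$.

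\emph{Lower bounds.} For $k\ge2$, formula \eqref{eq:comb} gives
\[
y_j^{(k)}=z'_{j-k+1}+z_{j-k+2}+z'_{j-k+3}+\dots+z'_{j+k-1},
\]
a sum over an interval of at least three indices. The singular indices come in adjacent pairs, and each pair contributes at least $-z_0^--(z_0')^-$. If the interval meets such a pair, it contains a neighbour of the pair, and this neighbour contributes $z_1$ or $z_1'$. Distinct pairs have distinct neighbours. By (C2) we conclude that $y^{(k)}_j\ge0$ for all $j$ and all $k\ge2$.

This proves the lower bounds needed for admissibility, and (B2) for $k\ge2$. For $k=1$ we have $w=z'$, which is admissible, and $w_0'\ge0$. Condition (B2) then follows from (A1), (C2) and (C3), because
\begin{align*}
w_0+w_0'+w_1'&=(2z_0'+z_1')+(z_0+z_0'+z_1)+z_2',\\
w_0+w_2'&=(z_0'+z_2+z_3')+z_1'.
\end{align*}

\emph{Upper bounds.} It remains to prove the upper bounds in (A1) and (A2), and (B1). Write $z^{[n]}=P_n(\Sigma_1)z$ and $Z_n=z_0+\dots+z_n$, with $Z_{-1}=0$. From \eqref{eq:unfold} and \eqref{eq:comb} we get $z^{[n]}_0=Z_n$ and $z^{[n]}_{j+1}-z^{[n]}_{j-1}=z_{n+j+1}-z_{n-j}$. These formulas give the values of the following linear forms:
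\begin{align*}
\alpha_n(z)&:=z^{[n]}_1+z^{[n]}_2-z^{[n]}_0=Z_{n-2}+z_{n+1}+z_{n+2}&&(n\ge1),\\
\beta_n(z)&:=2z^{[n]}_2+2z^{[n]}_3-z^{[n]}_0=Z_n+2Z_{n-3}+2(z_{n+1}+z_{n+2}+z_{n+3})&&(n\ge2),\\
\lambda_n(z)&:=z^{[n]}_1+z^{[n+1]}_1-z^{[n]}_0=Z_{n-1}+z_{n+1}+z_{n+2}&&(n\ge0),\\
\mu_n(z)&:=z^{[n]}_1+z^{[n+1]}_1-z^{[n+1]}_0=Z_{n-1}+z_{n+2}&&(n\ge0).
\end{align*}
The definitions make sense for all $n\ge-1$, and the remaining values are
\begin{gather*}
\alpha_{-1}=\beta_{-1}=0,\qquad\lambda_{-1}=z_1,\qquad\mu_{-1}=z_1-z_0,\\
\alpha_0=z_1+z_2-z_0,\qquad\beta_0=2z_2+2z_3-z_0,\qquad\beta_1=z_1-z_0+2(z_2+z_3+z_4).
\end{gather*}
By \eqref{eq:yk}, we have to prove that
\begin{equation}\label{eq:goal}
\phi_{k-2}(z)+\phi_{k-1}(z')\ge0\qquad\text{for }\phi\in\{\alpha,\beta,\lambda,\mu\}\text{ and }k\ge1 .
\end{equation}

We claim that all these forms, except $\alpha_2$, $\mu_{-1}$ and $\mu_1$, are non-negative on every admissible vector $z$. Since $z_1\ge 2z_0^-$, the argument used for the lower bounds shows that a sum of consecutive coordinates of $z$ is non-negative as soon as it involves a regular index. Consequently
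\[
Z_m\ge Z_1\ge z_0^-\quad(m\ge1),\qquad\qquad Z_m\ge2z_0^-\quad(m\ge2g-4).
\]
For the second inequality we use (A1) and (A2). If $g\ge4$, then $Z_m\ge Z_3\ge3z_0^-$. If $g=3$, then $z_2=z_3\ge z_0^-$, so $Z_m\ge Z_2\ge2z_0^-$.

The first inequality gives $\mu_n\ge0$ for $n\ge2$. We have $z_{n+1}+z_{n+2}\ge0$ unless both indices are singular, and for $n\geq0$ that forces $n-2\ge2g-4$. So the two inequalities give $\alpha_n\ge0$ for $n\ge3$ and $\lambda_n\ge0$ for $n\ge2$. For $n=2$ and $n\ge4$, each of the three terms of $\beta_n$ is non-negative. For $n=3$ we use
\[
Z_3+2Z_0=(2z_0+z_1)+(z_0+z_2+z_3)\ge0 .
\]
The forms $\alpha_0,\alpha_1,\beta_0,\beta_1,\lambda_{-1},\lambda_0,\lambda_1,\mu_0$ are non-negative directly by the definition of admissibility. This proves the claim.

Five cases of \eqref{eq:goal} are left:
\begin{align*}
\alpha_1(z)+\alpha_2(z')&=(z_0'+z_2+z_3')+z_3+z_4'\ge0&&\text{by (C3)},\\
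\alpha_2(z)+\alpha_3(z')&=(z_0+z_0'+z_1')+z_3+z_4+(z_4'+z_5')\ge0&&\text{by (C2)},\\
\mu_{-1}(z)+\mu_0(z')&=z_1+z_2'-z_0\ge0&&\text{by (C1)},\\
\mu_0(z)+\mu_1(z')&=z_0'+z_2+z_3'\ge0&&\text{by (C3)},\\
\mu_1(z)+\mu_2(z')&=(z_0+z_0'+z_1')+z_3+z_4'\ge0&&\text{by (C2)}.
\end{align*}
Thus $(w,w')\in\cX_0$ for all $k\ge1$.
\end{proof}

\begin{prop}\label{prop:free}
The matrices $M_0$ and $M_1$ freely generate a free group.
\end{prop}

\begin{proof}
Let $\kappa$ be the exchange of the two factors. Then $L_i^{-1}=\kappa L_i\kappa$ and $\kappa\varepsilon=-\varepsilon\kappa$. So Lemma \ref{lem:table}(ii) gives $L_i^k\varepsilon\,\cX_i\subseteq\pm\cX_{1-i}$ for every $k\ne0$, where $\pm\cX$ stands for $\cX\cup(-\cX)$. The non-empty sets $\Omega_0=\pm\cX_1$ and $\Omega_1=\pm\varepsilon\cX_0$ are disjoint by Lemma \ref{lem:table}(i). Since $M_0=L_0$ and $M_1^{-1}=\varepsilon L_1\varepsilon$, we have
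\[
M_0^k\,\Omega_1\subseteq\Omega_0,\qquad M_1^k\,\Omega_0\subseteq\Omega_1\qquad(k\ne0).
\]
Every non-trivial word in $M_0,M_1$ is conjugate to a reduced word that begins and ends with a power of $M_0$. Such a word maps $\Omega_1$ into $\Omega_0$, so it is not the identity.
\end{proof}

\section{Proof of the main results}

\subsection{Rank of the relative monodromy of ramified sections}

We return to an arbitrary abelian scheme $\cA\to S$ with a section $\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
(i) By resolution of singularities, $S$ is a dense open subset of a smooth quasi-projective variety to which $q$ extends as a proper morphism. The abelian scheme $\cA=q^*\cA'$, its endomorphisms and its sections all extend to this variety, and the map of fundamental groups is surjective. So neither $J_\sigma$ nor $M_\sigma^{\rel}$ changes, and we may assume that $q$ is proper. The statement does not depend on the base point, which we take to be general.

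Put $W=M_\sigma^{\rel}\otimes\bQ$ and $I=\{f\in D:fW=0\}$. Let $I'$ be the smallest Hodge ideal containing $I$, and put
\[
W_0=\bigcap_{f\in I'}\ker f .
\]
This is a $\Gamma$-stable Hodge substructure of $V$. By semisimplicity $W$ is the kernel of an element of $I$, so $W_0\subseteq W$. The left ideal $I'$ is generated by an idempotent, so it consists of all $f\in D$ with $fW_0=0$. In particular it contains the projector $\pi$ with kernel $W_0$ which is orthogonal for the polarization. Some positive multiple $h=m\pi$ is an endomorphism of $\cA$. We shall prove that $h\sigma$ is unramified. This suffices, because then
\[
H_1(\cR_{\sigma,s},\bQ)\subseteq\ker(h|V)=W_0\subseteq W .
\]

\emph{Step 1: the fibres of $q$.} Let $C$ be a smooth connected projective curve with a morphism to a fibre $q^{-1}(t)$. Over $C$ the abelian scheme is constant, and $\sigma$ gives a morphism $C\to\cA'_t$. The image $F$ of $H_1(C,\bQ)$ in $H_1(\cA'_t,\bQ)$ is a Hodge substructure. Loops in $C$ act trivially on the periods, so $F$ lies in the fibre of the local subsystem defined by $W$. The annihilator of $F$ in $D$ is therefore a Hodge ideal containing $I$, and so it contains $h$. Thus $h\sigma\colon C\to\cA'_t$ is zero on $H_1$, and hence constant.

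It follows that $h\sigma$, seen as a morphism $S\to\cA'$, contracts every connected component of every fibre of $q$. Let
\[
S\longrightarrow S''\xrightarrow{\ \varphi\ }S^{\ur}
\]
be the Stein factorization of $q$, with $\varphi$ finite. Then $h\sigma$ is the pull-back of a section $\sigma''$ of $\varphi^*\cA'$.

\emph{Step 2: the trace.} Choose a smooth dense open set $O'\subseteq S^{\ur}$ over which $\varphi$ is \'etale, say of degree $d$. Let $O''\subseteq S''$ and $O\subseteq S$ be its preimages. The monodromy group over each of these three sets is $\Gamma$. Summing $\sigma''$ along the fibres of $\varphi$ gives a section $\Tr(\sigma'')$ over $O'$, whose class is the corestriction of $[\sigma'']$. Put
\[
\tau=d\,h\sigma-q^*\Tr(\sigma'').
\]
This is a section over $O$, and it extends to $S$.

Let $f\in I$. The cocycle $f\circ c_\sigma$ vanishes on $\ker\rho$, so it factors through $\Gamma$. We have $fh=mf$, because $fW_0=0$. Moreover $\pi_1(O)\to\pi_1(O'')$ is surjective, since $O\to O''$ is proper with connected fibres. Hence $f_*[\sigma'']$ is inflated from $\Gamma$. In particular it equals $\varphi^*\zeta$ for some $\zeta\in H^1(\pi_1(O'),V)$. Its corestriction is $d\zeta$, and so $f_*[\tau]=0$.

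By Lemma \ref{lem:hodge}(i) we get $I'\subseteq I(\tau)$, and in particular $\pi_*[\tau]=0$. On the other hand $\pi_*$ fixes $[\sigma'']$, so it fixes $[\tau]$. Thus $[\tau]=0$. By Lemma \ref{lem:hodge}(ii) and Lemma \ref{lem:descent}(ii), a positive multiple of $\tau$ is unramified. So for some $n\ge1$ the restriction of $n\sigma''$ to $O''$ is the pull-back of a section over $O'$.

The image of $n\sigma''\colon S''\to\cA'$ is then finite and birational over the normal variety $S^{\ur}$. Hence it is a section over all of $S^{\ur}$. So $nh\sigma$ is unramified, and by Lemma \ref{lem:descent}(iii) the same holds for $h\sigma$.

\smallskip
(ii) If $\sigma$ is unramified, then $1\in J_\sigma$ and $\cR_\sigma=0$. Conversely, the left ideal $J_\sigma\otimes\bQ$ of the semisimple algebra $\End(\cA)\otimes\bQ$ is generated by an idempotent, whose kernel on $V$ is $H_1(\cR_{\sigma,s},\bQ)$. If $\cR_\sigma=0$, this idempotent is $1$. Then $J_\sigma$ contains a positive integer, and $\sigma$ is unramified by Lemma \ref{lem:descent}(iii).

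\smallskip
(iii) The hypothesis gives $\ker\rho=\ker q_*$, so unramified sections have trivial relative monodromy. For $f\in J_\sigma$ we get $fM^{\rel}_\sigma=M^{\rel}_{f\sigma}=0$. Hence $W\subseteq H_1(\cR_{\sigma,s},\bQ)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
The space $M^{\rel}_\sigma\otimes\bQ$ lies between $H_1(\cR_{\sigma,s},\bQ)$ and $H_1(\cA_{\sigma,s},\bQ)$. If $\cA$ is simple and $\sigma$ is ramified, then $\cR_\sigma=\cA$ by Theorem \ref{thm:A}(ii).
\end{proof}

\subsection{Non-torsion sections with trivial relative monodromy}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\cA\to Y$ be as in Definition \ref{def:A}. Part (i) follows from Propositions \ref{prop:matrices} and \ref{prop:dense}, since every subgroup of finite index in $\Gamma$ is still Zariski dense and so acts absolutely irreducibly. Part (iii) follows from Propositions \ref{prop:matrices} and \ref{prop:free}.

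\emph{Proof of} (ii). The function $\sqrt{1-t/x}$ is single-valued on the region $|x|>1+|t|$. So on this region the cover $\cC^\circ\to X$ is pulled back from the $x$-line. Hence the points of $\cC_t$ above $x=\infty$ form sections of $\cC\to Y$. As a $G$-set they are $G/\langle-ab\rangle$. Let $\mathcal D$ be the group of divisors of degree zero supported on them. Since $U^G=0$, the group $\Hom_G(U_\bZ,\mathcal D)$ has rank $\dim\ker(1+ab)=g$. Taking divisor classes maps it to the group of sections of $\Hom_G(U_\bZ,\cJ)$, and a subgroup of finite index is mapped to sections of $\cA$. It suffices to show that this map is injective.

Suppose that $\theta\in\Hom_G(U_\bZ,\mathcal D)$ maps to zero. Then for every $l\in U_\bZ$ the divisor $\theta(l)$ on $\cC_t$ is the divisor of a function $F_{l,t}$. This function is unique up to a scalar, and locally in $t$ it can be chosen to vary holomorphically. The map
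\[
l\longmapsto\Bigl[\frac1{2\pi i}\,\frac{dF_{l,t}}{F_{l,t}}\Bigr]\in H^1(\cC^\circ_t,\bZ)
\]
is therefore a monodromy invariant element $(\xi,\eta)$ of $H$, and its residue is $\theta$. By \eqref{eq:MH}, invariance means
\[
a\xi=\xi,\qquad b\xi=-\xi,\qquad a\eta=-\eta,\qquad b\eta=\eta .
\]
So each of $\xi$ and $\eta$ lies in $\ker(1+ab)=\{(u,0)\}$ and is sent by $a$ to plus or minus itself. The second component of $a(u,0)$ is $u$, so $\xi=\eta=0$. Thus $\theta=0$.

\emph{The hyperelliptic model.} Let $g\ge3$. The Weyl group of $A_{2g}$ is the symmetric group on $2g+1$ letters, $U$ is its standard representation, and $-\iota$ is its longest element. So $-a$ and $-b$ are permutations. They generate a transitive group $G_1$. Indeed, a common fixed vector $(u,v)\in U$ is fixed by $ab$, so $2u=Bv$. It is then fixed by $r_1$ and hence by $-\iota$, which gives $v=-u$ and $(2+B)u=0$.

By \eqref{eq:images}, the permutations $-a$, $-b$ and $ab$ have $g$, $2$ and $g+1$ cycles respectively. By the Riemann--Hurwitz formula they are the monodromy of a rational function $f\colon\bP^1\to\bP^1$ of degree $2g+1$, branched over $0,1,\infty$. Since $ab$ is an involution, $f$ has $g$ double poles and one simple pole. So the hyperelliptic curves
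\[
y^2=f(w)-t,\qquad t\in Y,
\]
have genus $g$. We have $G=G_1\times\{\pm1\}$, and these curves form the quotient of $\cC$ by the stabilizer of a letter in $G_1$. Evaluation at a non-zero vector of $U_\bZ$ fixed by this stabilizer, followed by the norm map, is a non-zero homomorphism from $\cA$ to their Jacobian. It is an isogeny, because $\cA$ is simple of relative dimension $g$.
\end{proof}

\section{Some applications}\label{sec:appl}

For the families just constructed, ramification is the only source of relative monodromy. In the next statement $T$ is the closure of the image of the modular map.

\begin{cor}
For every $g\ge2$ there is a principally polarized abelian scheme $\cA_0\to S_0$ of relative dimension $g$ over a curve, with level structure and with Zariski dense monodromy in $\Sp_{2g}$, such that:
\begin{itemize}
\item[(i)] it has $g$ linearly independent unramified sections;
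\item[(ii)] for every dominant morphism $S\to S_0$ and every section $\sigma$ of $\cA_0\times_{S_0}S$, the group $M^{\rel}_\sigma$ is isomorphic to $\bZ^{2g}$ if $\sigma$ is ramified, and is trivial otherwise.
\end{itemize}
\end{cor}

\begin{proof}
We obtain $\cA_0\to S_0$ from Theorem \ref{thm:B} by a finite \'etale base change and an isogeny. Its sections have trivial relative monodromy, so they are unramified by Theorem \ref{thm:A}(ii). This gives (i). By Lemma \ref{lem:descent}(i) the monodromy representation of $\pi_1(S_0^{\ur})$ is injective. The same holds for $S^{\ur}$, which is a finite \'etale cover of $S_0^{\ur}$. The pull-back of $\cA_0$ to $S$ is simple, so (ii) follows from Theorem \ref{thm:A}.
\end{proof}

We also see that the integral and the algebraic relative monodromy groups can be as far apart as possible.

\begin{cor}
Let $\sigma$ be a non-torsion section of the abelian scheme $\cA\to Y$ of Theorem \ref{thm:B}. Then $M_\sigma$ is free of rank two and Zariski dense in $\mathbb G_a^{2g}\rtimes\Sp_{2g}$, and it contains no non-zero translation.
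\end{cor}

\begin{proof}
By Theorem \ref{thm:B}(iii), the maps $\pi_1(Y)\to M_\sigma\to\Mon(\cA)$ are isomorphisms. If an abelian scheme has no fixed part on any finite \'etale cover and $\bZ\sigma$ is Zariski dense in it, then the Zariski closure of $M_\sigma$ contains all translations. This is a theorem of Andr\'e \cite{And92}; see \cite[Theorem 1.1.1]{And25}. Its hypotheses hold by Theorem \ref{thm:B}(i).
\end{proof}

\begin{rem}
An arithmetic subgroup of $\Sp_{2g}$ with $g\ge2$ contains $\bZ^2$, so it is not free. The groups $\Mon(\cA)$ of Theorem \ref{thm:B} are therefore thin, as \cite[Theorem 1.2.1]{And25} requires. The existence of families of curves with thin Zariski dense monodromy in $\Sp_{2g}(\bZ)$ was raised as a question by Katz \cite{Katz14}.
\end{rem}

\end{document}
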